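\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\so}{\mathsf{o}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sd}{\mathsf{d}}

\begin{document}

\title{Universality of Rule 18}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the elementary cellular automaton Rule 18, in which a site takes the value 1 exactly when it holds a 0 and its two neighbours differ. We show that it simulates any Turing machine from an initial configuration that is eventually periodic in both directions, and that predicting it is P-complete. The proof views the automaton as a bootstrap array modulo 2 from which entries are occasionally deleted, and uses the deletions as logic gates. Both results extend to Rules 22, 122, 126 and 146.
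\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Consider the map $F$ on $\{0,1\}^{\mathbb Z}$ defined by
$$F(\xi)_i=(1-\xi_i)(\xi_{i-1}+\xi_{i+1})\bmod 2.$$
This is Rule 18, one of the 256 elementary cellular automata and a standard example of a chaotic one. When all the ones of $\xi$ occupy sites of the same parity, the first factor plays no part and $F$ is linear. Two successive ones at an odd distance form a \emph{kink}. Kinks move and annihilate in pairs \cite{Grassberger}, and a lone kink in a random background performs a random walk \cite{EN}.

Jen \cite{Jen} observed that the evolution stays linear, after a change of coordinates, as long as no kinks collide. Moore \cite{Moore} showed that the motion of kinks that do not collide can be predicted quickly in parallel. Any computational power of $F$ must therefore come from the collisions.

Whether the chaotic elementary automata can compute universally is a well-known question, to which Wolfram \cite{Wolfram} conjectured a positive answer. Cook \cite{Cook} proved that Rule 110, whose evolution is organised by gliders, is universal. Neary and Woods \cite{NW} proved that predicting it is P-complete. To our knowledge, neither property had been established for any other elementary automaton, apart from the three obtained from Rule 110 by symmetry. In this paper we establish both for Rule 18 and for four other chaotic rules.

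Our starting point is the bootstrap operator of Collevecchio, Hamza and Shi \cite{CHS}, which replaces a sequence by its partial products. They exploit two features of the array of its iterates. The array is triangular, so that one can prescribe entries deep inside it and solve for the first row. Also, by the theorem of Lucas, most of its coefficients vanish when the number of iterations is a power of the underlying prime. We use the first feature to prescribe the surroundings of every collision, and the second to make each bit reappear only at chosen places. A single collision can then erase a bit, or erase one bit conditionally on another.

The results are stated in Section \ref{rules}. Section \ref{setup} sets up the coding and the basic components, and Section \ref{sim} assembles them into a machine. The finite verifications are collected in Section \ref{proofs}. All of them can be carried out by hand.

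\section{Rule 18 and four related automata}\label{rules}

The \emph{prediction problem} for $F$ is to compute $F^t(\xi)_0$ from the word $\xi_{-t}\ldots\xi_t$. Direct simulation solves it in polynomial time.

\begin{theorem}\label{pcomplete}
The prediction problem for Rule 18 is P-complete under logarithmic space reductions.
\end{theorem}

When no time bound is imposed, one fixed background supports arbitrary computations, and the answer appears along a fixed line of the space-time diagram.

\begin{theorem}\label{universal}
For every Turing machine there are a configuration $\xi$, eventually periodic in both directions, and integers $t_0\geq0$, $L\geq1$, $i_0$ and $L'$ with the following property. From any input $v$ one can compute a configuration $\xi^v$, differing from $\xi$ at finitely many sites, such that the machine halts on $v$ if and only if
$$F^{t_0+nL}(\xi^v)_{i_0-nL'}=1\quad\mbox{for some }n\geq0.$$
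In particular, for a suitable $\xi$ this question is undecidable.
\end{theorem}

Known relations between elementary automata \cite{Grassberger,Jen,Wolfram} carry these results further.

\begin{corollary}\label{others}
Theorems \ref{pcomplete} and \ref{universal} hold for Rules 22, 122, 126 and 146. By exchanging 0 and 1, they also hold for Rules 129, 151, 161, 182 and 183.
\end{corollary}

\begin{remark}
As in \cite{Cook}, the background in Theorem \ref{universal} is not blank and the simulation is exponentially slow. Theorem \ref{pcomplete} concerns the worst case. It excludes fast parallel prediction unless $\mathrm{P}=\mathrm{NC}$, but it does not answer the question of Moore \cite{Moore} about prediction on average.
\end{remark}

The theorems are proved in Section \ref{sim} and the corollary in Section \ref{proofs}.

\section{The coding setup}\label{setup}

We begin with a version of Jen's change of coordinates. Let the symbols $0$, $1$ and $*$ stand for the blocks $00$, $01$ and $1$ respectively. The following transducer reads symbols from left to right. Each entry gives the output and the next state, and $\dagger$ means that there is no output.
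$$\begin{array}{c|ccc}
 & 0 & 1 & *\\\hline
\so & 0,\so & 1,\se & *,\se\\
\se & 1,\so & 0,\se & 0,\sd\\
\sd & *,\so & 0,\sd & \dagger,\se
\end{array}$$

\begin{lemma}\label{coding}
If a two-sided sequence of symbols codes $\xi$, then the output of any run of the transducer along it codes $F(\xi)$. The output for a block starting at site $p$ starts at site $p$ if the block is read in state $\sd$, and at site $p-1$ otherwise.
\end{lemma}

A \emph{program} is a sequence of states
$$q_0q_1q_2\ldots=\mu_0\,\so\so\,\mu_1\,\so\so\,\mu_2\,\so\so\ldots,\qquad\mu_j\in\{\se,\sd\}.$$
Given a program and a right-infinite \emph{row} $Y_0$ of symbols $0$ and $1$, let $Y_{t+1}$ be the output of the transducer when it reads $Y_t$ from the initial state $q_t$. Each row has finitely many stars, so all rows are infinite.

Every program can be supplied by a left half-line. Put $m_j=1$ if $\mu_j=\se$ and $m_j=*$ if $\mu_j=\sd$. Let $\xi(q,Y_0)$ be the configuration coded by
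$$\ldots\ 0\,m_5m_4\ \ 0\,m_3m_2\ \ 0\,m_1m_0\ \ 1\ \ Y_0,$$
with $Y_0$ starting at site 0.

\begin{proposition}\label{supply}
Let $p_t=-t+\#\{r<t:q_r=\sd\}$. The restriction of $F^t(\xi(q,Y_0))$ to $[p_t,\infty)$ is coded by $Y_t$.
\end{proposition}
\begin{proof}
Stack one transducer for each $t\geq0$, each reading the output of the previous one, and list their states in order. Feeding $0$, $m_1$ and $m_0$ to the stack gives
\begin{align*}
\mu_2\so\se\,\mu_3\so\se\ldots
&\ \xrightarrow{\ 0\ }\ \so\se\mu_2\,\so\se\mu_3\ldots
\ \xrightarrow{m_1}\ \se\mu_1\so\,\se\mu_2\so\ldots\\
&\ \xrightarrow{m_0}\ \mu_0\so\se\,\mu_1\so\se\,\mu_2\so\se\ldots
\end{align*}
The same holds with all indices increased by any even number. The final symbol $1$ then turns the states into $\mu_0\so\so\,\mu_1\so\so\ldots$. This defines, at each level $t$, a run along the left half-line that ends in state $q_t$. We continue it along $Y_t$ and apply Lemma \ref{coding}.
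\end{proof}

Give the value 0 to the symbol $0$ and the state $\so$, and the value 1 to all other symbols and states. Values are denoted by $|\cdot|$. We regard the values of a row as a series in $\FF[[x]]$ and identify a row without stars with its series. Put $u=1+x$. Unless a symbol is deleted,
\begin{equation}\label{linear}
|Y_{t+1}|=u|Y_t|+|q_t|.
\end{equation}

Multiplication by $u^{-1}$ is the bootstrap operator of \cite{CHS}, for $p=2$ and in additive notation. In terms of the array $\nu$ of that paper,
\begin{equation}\label{nu}
u^{-K}=\sum_{m\geq0}\nu_{K,m+1}x^m,\qquad\nu_{K,m+1}=\binom{K+m-1}{m}\bmod2\qquad(K\geq1).
\end{equation}
The theorem of Lucas \cite{Lucas} states that $\binom nm$ is odd if and only if no binary digit of $m$ exceeds the corresponding digit of $n$. In particular,
\begin{equation}\label{frob}
u^h=1+x^h\quad\mbox{whenever $h$ is a power of 2}.
\end{equation}
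We call $x^ju^{-t}$ the \emph{cell} with position $j$ and time $t$. Under \eqref{linear}, adding it to $Y_0$ changes entry $j$ of $Y_t$ and no other entry of that row.

A \emph{piece} is a finite concatenation of the words $\se\so\so$ and $\sd\so\so$. A piece of length $T$ \emph{absorbs} the series $\alpha$, with \emph{width} $n$, if for every $R\in\FF[[x]]$ it turns the row $\alpha+x^nR$ into the star-free row $u^TR$.

The next statement is our counterpart of the triangular system solved in \cite{CHS}. It allows us to decide what each piece will see, and then solve for the first row.

\begin{proposition}\label{solve}
Suppose that a program is a concatenation of pieces, and that piece $k$ starts at time $s_k$ and absorbs $\alpha_k$ with width $n_k$. Suppose that $j_k=n_0+\ldots+n_{k-1}\to\infty$, and let
\begin{equation}\label{initial}
Y_0=\sum_{k\geq0}x^{j_k}u^{-s_k}\alpha_k.
\end{equation}
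Then, for every $k$, the row $Y_{s_k}$ is star-free and $Y_{s_k}\equiv\alpha_k\bmod x^{n_k}$.
\end{proposition}
\begin{proof}
By induction, $Y_{s_k}=\sum_{l\geq k}x^{j_l-j_k}u^{s_k-s_l}\alpha_l$.
\end{proof}

Likewise, a finite concatenation absorbs the corresponding finite sum. We need only two basic pieces. The \emph{pause} $\se\so\so$ absorbs $u^{-1}$ with width 0, by \eqref{linear}. A \emph{pair} of length $T\geq18$ consists of $\sd\so\so\,\sd\so\so$ followed by pauses. It releases two kinks into the row, and the first few symbols of the row decide where they collide.

\begin{lemma}\label{pair}
Suppose that a star-free row $Y_0$ begins with one of the words
$$A=0,\quad B=101,\quad C=1001010,\quad D=110001,\quad E=11000010.$$
A pair of length $T$ turns it into a star-free row $Y_T$ satisfying
\begin{equation}\label{pairformula}
xu^{-T}Y_T=Y_0+\varepsilon+x\sigma_T,\qquad\sigma_T=\sum_{0\leq r<T,\ 3\mid r}u^{-r-1}.
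\end{equation}
Here $\varepsilon\in\FF[x,u^{-1}]$ depends only on the word. Moreover $\varepsilon_A=1+u^{-3}$ and
$$\varepsilon_A+\varepsilon_B=u^{-6},\qquad\varepsilon_B+\varepsilon_C=x^2u^{-11},\qquad\varepsilon_D+\varepsilon_E=x^5u^{-16}.$$
\end{lemma}

In particular, a pair absorbs $\varepsilon_A+x\sigma_T$, which has constant term 0, with width 1. The decisive point of the lemma is that the three differences are single cells, whose times cover all residues modulo 3.

\begin{proposition}\label{parts}
There exist the following pieces of width 16, each made of 16 pairs and some pauses. Each comes with a series $\alpha\in\FF[x,u^{-1}]$ and absorbs the stated series for all $a,b\in\FF$.
\begin{enumerate}
\item Three \emph{erasers}, one for each $(i,\tau)\in\{(0,6),(2,11),(5,16)\}$. The eraser absorbs $\alpha+ax^iu^{-\tau}$, and the coefficient of $x^i$ in $\alpha$ is 0.
\item A \emph{converter}, which absorbs $\alpha+a(u^{25}+x^{32}u^{-6}+x^{65}u^{-39})$.
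\item A \emph{gate}, which absorbs $\alpha+ag_0+b(g_2+g_6)+ab\,\omega$. Here $g_0$, $g_2$ and $g_6$ are cells at positions 0, 2 and 6. The series $\omega$ is a sum of ten cells whose positions are at least 66 and at least 32 apart.
\end{enumerate}
\end{proposition}

Lemmas \ref{coding} and \ref{pair} and Proposition \ref{parts} are proved in Section \ref{proofs}.

\section{A simulation theorem}\label{sim}

In a periodic program, a signal leaves an infinite train of echoes at exponentially growing distances. We discard most of these and use the rest as memory. This leads to the following model.

Let $c$ be a power of 4 and put
$$d_k=1+\tfrac12(c+c^2+\ldots+c^{3k}),\qquad k\geq1.$$
A \emph{delay machine} is a Boolean function $\Psi$. Given an input sequence $(a_n)_{n\geq0}$, it defines
$$(s_{n+1},w_n,o_n)=\Psi(s_n,a_n,b_n),\qquad b_n=\sum_{k\geq1}w_{n-d_k},$$
with $s_0=0$ and $w_n=0$ for $n<0$. The output $o_n$ is a bit, and the other quantities are vectors over $\FF$ of fixed dimensions.

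\begin{theorem}\label{simulation}
Fix $\Psi$. For every sufficiently large $c$ there are a periodic program $q$, a rational series $A_0$ and integers $t_0\geq0$, $L\geq1$, $i_0$ and $L'$ such that the following hold.
\begin{enumerate}
\item For every input $a_0,\ldots,a_\ell,0,0,\ldots$ there is a series $X$ for which $\xi=\xi(q,A_0+X)$ satisfies
\begin{equation}\label{trace}
F^{t_0+nL}(\xi)_{i_0-nL'}=o_{6n},\qquad n\geq0.
\end{equation}
The value $\xi_i$ is computable in space $O(\log(c+\ell+|i|))$. The four integers are polynomially bounded in $c$ and computable in space $O(\log c)$.
\item Given $a_0,\ldots,a_\ell$, one can compute a polynomial $X$ such that \eqref{trace} holds for some input sequence beginning with $a_0,\ldots,a_\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
\underline{(1) Ports and echoes.}

Put $z=xu^{-c}$ and $y=x^c$. Write $[j,\phi]=z^ju^{-\phi}$ for the cell with position $j$ and time $cj+\phi$, and call $\phi$ its \emph{phase}. By \eqref{frob} we have $x=z(1+y)$. Hence, for $k\geq0$,
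\begin{equation}\label{move}
x^k[j,\phi]=(1+y)^k[j+k,\phi],\qquad[j,\phi-ck]=(1+y)^k[j,\phi].
\end{equation}
We also have $y=z^c(1+y^c)$, so that
\begin{equation}\label{y}
y=\sum_{k\geq1}z^{c+c^2+\ldots+c^k}\ \in\ z^c\,\FF[[z^{c^2}]].
\end{equation}
Therefore $(1+y)^k[j,\phi]$ is the sum of $[j,\phi]$ and of cells of the form
\begin{equation}\label{echo}
[j+cr+c^2l,\phi],\qquad1\leq r\leq k,\quad l\geq0.
\end{equation}
We call these \emph{echoes} of $[j,\phi]$. If $k$ is a power of 2, only $r=k$ occurs. A \emph{port} is a cell $[j,\phi]$ for which $j$ and $\phi$ do not depend on $c$.

\underline{(2) Devices.}

Place a piece from Proposition \ref{parts} at position $j$ and at a time $s$ divisible by 3. As in \eqref{initial}, its series is multiplied by $x^ju^{-s}$. We say that the resulting \emph{device} \emph{removes} the part of this series that depends on $a$ and $b$. Any cell can be removed by one of the three erasers, chosen according to its time modulo 3.

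We express each removed series as a sum of \emph{input} cells, weighted by the bits that they carry, and cells at later positions, on which the device is said to \emph{write}. An eraser with input $[j,\phi]$ can be used in four ways, where $h\geq32$ is a power of 2:
$$\begin{array}{ll}
\mbox{sink:} & [j,\phi],\\
\mbox{hop of length $h$:} & [j,\phi-h]=[j,\phi]+x^h[j,\phi],\\
\mbox{rise:} & [j,\phi+32]=[j,\phi]+x^{32}[j,\phi+32],\\
\mbox{fork:} & [j,\phi-96]=[j,\phi]+x^{32}[j,\phi]+x^{64}[j,\phi-32].
\end{array}$$
By \eqref{move}, a hop, rise or fork copies its input bit to one or two ports and to echoes of those ports. Similarly, a converter with input $[j,\phi]$ copies it to $[j+32,\phi+31]$ and $[j+65,\phi+64]$.

A gate whose first input is a port $[j,\phi]$ writes $ab$ on ten ports and on echoes of them. Its three inputs have the form $[j+i,\phi_i-ci]$ for $i=0,2,6$, with $\phi_i$ independent of $c$. From now on these three cells are not counted as ports. We supply them by three erasers, called \emph{feeders}. With $h_0=64$, $h_2=128$ and $h_6=256$, feeder $i$ removes
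\begin{align*}
[j+i-h_i,\phi_i-ci-h_i]={}&(1+y)^i[j+i-h_i,\phi_i]\\
&+(1+y)^{h_i}[j+i,\phi_i-ci].
\end{align*}
Its input is the port $[j+i-h_i,\phi_i]$. The echoes of the gate input all have $r=h_i$ in \eqref{echo}.

The starting time of a converter or gate must be divisible by 3. Since $c\equiv1\bmod3$, this prescribes $j+\phi$ modulo 3.

\underline{(3) A finite layout.}

In this step we ignore echoes. We construct a finite arrangement of devices, independent of $c$, whose ports are at least 32 apart and at least 32 away from all gate inputs. A port is \emph{open} if it is not yet the input of a device.

Suppose that we are given some open ports, and an equal number of targets $[j_i,\phi_i]$ whose positions are at least 32 apart and lie in $[32,P-32]$, where $P$ is a power of 2. We claim that, for every sufficiently large multiple $J$ of $P$, the bits on the open ports can be carried to the ports $[J+j_i,\phi_i]$, with no other port at or beyond $J$.

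Treat the bits one at a time. Unwanted copies go to sinks, and a long hop takes the bit past all existing ports whenever necessary. A converter changes the pair (position, phase) by $(0,-1)$ or $(1,0)$ modulo 32, as we prefer, and hops of length 32 arrange its condition modulo 3. We can thus reach the required residues modulo 32. Rises and forks then produce the phase $\phi_i$, and hops of length 32 produce the position $j_i$ modulo $P$.

Once all the bits have been treated, let each hop past all ports used so far, by a length divisible by $P$. They then proceed by hops of length $P$. Their residues keep them apart, which proves the claim.

We can now lay out any Boolean circuit. A fork copies a bit. Hops of lengths 32 and 64 onto the same port add two bits. A gate multiplies two bits, one of which is supplied twice; its condition modulo 3 is met by the choice of $J$. The inputs of the circuit, including any constants 1, are \emph{source} ports of phase 0 at positions $32,64,\ldots$.

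The circuit that we need computes $\Psi$. It receives each bit of $s_n$ as the sum of two sources, and it emits each bit of $s_{n+1}$ twice. Lay out six disjoint copies of it, numbered modulo 6, in one arrangement. In copy $i$, choose the starting times of the converters and gates to be congruent to $-i$ modulo 3. The output bit $o_n$ goes to a sink.

Each remaining output of copy $i$ is matched with a source $[j,0]$ of copy $i+1$. Bits of $w_n$ are matched with the sources for $b_n$, and the two copies of each state bit with the two sources for that bit. By the claim, we can carry all these outputs to the respective ports $[j+N/2,0]$, where $N$ is a large power of 4. Then all ports lie in $[32,N-32]$, and all echoes have $r\leq N/2$.

\underline{(4) The periodic arrangement.}

Assume that $2N$ divides $c$. For each $n\geq0$, place copy $n\bmod6$ with all its cells multiplied by $z^{nNc}$. Times are shifted by $nNc^2\equiv n\bmod3$, so all starting times are admissible.

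Each matched output of this copy is joined to its source in the next copy by a \emph{lane}. The lane consists of the cells
$$\lambda_{n,m}=[j+nNc+mN,0],\qquad1\leq m\leq c.$$
The output enters at $\lambda_{n,1}$ by a hop of length $N/2$, and $\lambda_{n,c}$ is the source. In a \emph{plain} lane, each $\lambda_{n,m}$ with $m<c$ has a hop of length $N$. A \emph{cut} lane is the same except that $\lambda_{n,1}$ has a sink. Bits of $w_n$ use plain lanes, and each state bit uses one lane of each kind.

Next we add sinks. For every port $[j,\phi]$ of the finite layout, put a sink on each cell $[j+mN,\phi]$, $m\geq0$, that is not already an input. For every gate input $[j+i,\phi_i-ci]$ of the finite layout, put sinks on the cells
$$[j+i+ch_i+mNc,\ \phi_i-ci],\qquad m\geq0.$$
By \eqref{echo}, every cell that is written on is now the input of a device. Inputs of distinct devices are at least 32 apart; for the last group of sinks, this is because the $h_i$ are distinct. The arrangement has period $M=6Nc$ in position and $L=cM$ in time.

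Let us follow the echoes. For $1\leq r\leq N/2$, the displacement $cr+c^2l$ is not a multiple of $Nc$. Hence every echo of a cell outside the lanes falls on a sink.

A hop of length $N$ along a lane has echoes displaced by odd multiples of $Nc$. For a given $j$, the cells $\lambda_{n,m}$ have sinks unless $n$ belongs to one particular class modulo 6. These echoes therefore also fall on sinks.

There remains the entry hop. By \eqref{y}, its echoes are exactly the cells
$$\lambda_{n+\delta_k,\,1+c/2},\qquad\delta_k=\tfrac12(c+\ldots+c^k),\quad k\geq0,$$
where $\delta_0=0$. Such a cell lies on a lane if and only if 6 divides $\delta_k$, that is, if and only if 3 divides $k$.

A cut lane therefore delivers its bit with the delays $1,d_1,d_2,\ldots$. In a plain lane the direct signal cancels the echo with $k=0$, and the delays are $d_1,d_2,\ldots$. The sum of the two lanes has delay exactly 1. Thus the copy placed at $nNc$ performs step $n$ of the delay machine.

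\underline{(5) The program and the first row.}

A device whose first input has position $j$ occupies 16 positions, starting in $[j-5,j]$. It starts at a time in $[cj-6c-O(1),cj+O(1)]$ and has length $O(1)$, where the constants depend only on the finite layout.

Consecutive devices at distance $g\geq32$ thus leave at most $g$ unused positions between them, and at least $c(g-6)-O(1)$ unused time steps. For large $c$, the latter number exceeds $18g$. We fill the gap with one pair of length 18 for each unused position, followed by pauses. The gaps at the two ends of a period are filled in the same way. This gives a program $q$ of period $L$, with $M$ pairs per period.

Let $X_1$ be the sum of the constant sources of all the placed copies. Let $X$ be the sum of their sources for $a_n$, weighted by the input bits. In order of position, define the bit on each input cell as the sum of what $X_1+X$ and the earlier devices put on that cell. Every written cell is an input, so the series removed by all the devices add up to $X_1+X$.

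Consequently, with these bits, the row \eqref{initial} equals $A_*+X_1+X$, where $A_*$ is its value when all bits are 0. Put $A_0=A_*+X_1$. By periodicity, $(1+z^M)A_0\in\FF[x,u^{-1}]$, so $A_0$ is rational.

The sink that receives $o_{6n}$ starts at a time of the form $t_0+nL$. By Propositions \ref{solve} and \ref{parts}, the row at that time is star-free and its entry $i$ equals $o_{6n}$, for a fixed $i\in\{0,2,5\}$. Proposition \ref{supply} now gives \eqref{trace}, with
$$i_0=p_{t_0}+2i+1,\qquad L'=L-2M.$$

The pieces can be enumerated, with their positions and times, using a bounded number of counters. Only finitely many different series $\alpha$ occur. By \eqref{initial} and \eqref{nu}, a coefficient of $A_0+X$ is a sum modulo 2 of polynomially many binomial coefficients. Each is evaluated by the theorem of Lucas from numbers of logarithmic length. Sites to the left of the origin are obtained from the program by counting block lengths. This completes the proof of (1).

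For (2), let $x^ju^{-t}$ be the first occurrence of one of the sources for the input. The contribution of this source to $X$ may be any element of
$$x^ju^{-t}\FF[[z^{2Nc}]]=x^ju^{-t}\FF[[x^{2Nc}]].$$
Indeed, every third term in the expansion on the left is an input bit, and the other terms fall on sinks.

For large $m$, the series $x^ju^{-t+2Ncm}$ is a polynomial, and $u^{2Ncm}$ is a unit of $\FF[[x^{2Nc}]]$. Multiplying that polynomial by a suitable polynomial in $x^{2Nc}$, we can prescribe any finite number of terms. Summing over the finitely many sources proves (2).
\end{proof}

To apply the theorem, we use the usual description of a Turing machine by a local rule. We may assume that its tape is one-sided. A configuration is written as a marker $\triangleright$, which the head never visits, followed by the tape cells, one of which also records the state. We embed this alphabet in a vector space over $\FF$, with the blank equal to 0.

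One step of the machine, followed by a shift to the right, has the form
$$\Phi(v)_i=f(v_{i-2},v_{i-1},v_i),\qquad f(0,0,0)=0.$$
We arrange that a head which would step onto a marker from the left disappears, leaving the marker intact.

\begin{proof}[Proof of Theorem \ref{pcomplete}]
Take a Turing machine that decides a P-complete language in polynomial time. Let $v$ be an initial configuration of length $\ell$, and let $k$ be the time bound.

Consider the delay machine with
$$w_n=a_n+f(b_{n-2},b_{n-1},b_n),$$
whose output is 1 once an accepting state has been written. Give it the input $v$ followed by zeros. Let $c$ be the least admissible power of 4 that exceeds $\ell+2k+6$. Then $d_1\geq c$ and $d_2\geq(k+2)d_1$.

For $n<d_2$ we have $b_n=w_{n-d_1}$. Hence, for $m\leq k+1$, the word written during $[md_1,(m+1)d_1)$ is $\Phi^m(v)$. The Turing machine accepts if and only if $o_{6n}=1$, where $n=\lceil(k+1)d_1/6\rceil$.

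By Theorem \ref{simulation}(1), this bit is $F^t(\xi)_i$ with $t$ and $|i|$ polynomially bounded. The word $\xi_{i-t}\ldots\xi_{i+t}$ is computable in logarithmic space, which gives the reduction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
We use a delay machine in which $w_n$ has three components: a clock and two channels. A single 1 is written on the clock at step 0, so that ticks are heard at steps $d_1,d_2,\ldots$.

The machine copies the initial configuration $v$ from its input to the first channel, until it reads an end marker at step $\ell$. It ignores the input thereafter. It lets the first tick after step $\ell$ pass, say the one at $d_{k_0}$.

For $k>k_0$, stage $k$ is the interval $[d_k,d_{k+1})$. During a stage the machine reads the component of $b_n$ belonging to one channel, applies $\Phi$ to the word that it reads, and writes the result on the other channel. It reads the first channel in the first stage, and exchanges the channels at each later tick. Its output is 1 once a halting state has been written. We fix a sufficiently large $c$.

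We claim that everything written before step $d_k$ lies in $[0,3d_{k-1})$. This holds for $k=k_0+1$. If it holds for $k$, then the copies of this material with delays at most $d_{k-1}$ have all arrived before step $4d_{k-1}<d_k$. Nothing is written on the channel being read. The word read in stage $k$ is therefore exactly the history of that channel, shifted by $d_k$. Its image ends before step $d_k+3d_{k-1}+2<3d_k$, and the claim follows.

By induction, the markers divide each history into segments of two kinds. A segment is either a configuration reached from $v$, or a word whose head has been lost at the next marker. The last segment written in a stage has no marker to its right, and it advances by one step in every stage. Hence a halting state is written if and only if the Turing machine halts on $v$.

We now apply Theorem \ref{simulation}(2), with $\xi=\xi(q,A_0)$ and $\xi^v=\xi(q,A_0+X)$. The program is periodic, and a rational series over $\FF$ has eventually periodic coefficients. Thus $\xi$ is eventually periodic in both directions. As $X$ is a polynomial, $\xi^v$ differs from $\xi$ at finitely many sites.
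\end{proof}

\section{Combinatorial proofs}\label{proofs}

\subsection*{Proof of Lemma \ref{coding}}

Suppose that the next block starts at site $p$ and is $00$, $01$ or $1$.

In state $\so$ we have $\xi_{p-2}=\xi_{p-1}=0$. Starting from site $p-1$, the configuration $F(\xi)$ reads $00$, $01$ or $1$ respectively.

In the other two states $\xi_{p-1}=1$. Starting from site $p-1$, the configuration $F(\xi)$ reads $01$, $00$ or $00$, which are the outputs of state $\se$. Starting from site $p$, it reads $1$, $00$ or the empty word, which are the outputs of state $\sd$.

In each of the nine cases, the output ends immediately before the site at which the next output is claimed to start.

\subsection*{Proof of Lemma \ref{pair}}

The beginning of each row $Y_t$ is given below.
\begin{center}
\begin{tabular}{rc|lllll}
$t$ & $q_t$ & $A$ & $B$ & $C$ & $D$ & $E$\\\hline
0 & $\sd$ & \texttt{0} & \texttt{101} & \texttt{1001010} & \texttt{110001} & \texttt{11000010}\\
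1 & $\so$ & \texttt{*} & \texttt{0*1} & \texttt{0*01111} & \texttt{00*001} & \texttt{00*00011}\\
2 & $\so$ & \texttt{*} & \texttt{0*0} & \texttt{0*11000} & \texttt{00*101} & \texttt{00*10010}\\
3 & $\sd$ & \texttt{*} & \texttt{0*1} & \texttt{0*00100} & \texttt{00*011} & \texttt{00*01011}\\
4 & $\so$ & $\dagger$ & \texttt{**0} & \texttt{**10110} & \texttt{*0*110} & \texttt{*0*11110}\\
5 & $\so$ & & \texttt{*0*} & \texttt{*00*101} & \texttt{*1*001} & \texttt{*1*00001}\\
6 & $\se$ & & \texttt{*1*} & \texttt{*10*011} & \texttt{*00*01} & \texttt{*00*0001}\\
7 & $\so$ & & \texttt{00}$\dagger$ & \texttt{00**110} & \texttt{0*0*11} & \texttt{0*0*1001}\\
8 & $\so$ & & & \texttt{00*000*} & \texttt{0*1*00} & \texttt{0*1*0101}\\
9 & $\se$ & & & \texttt{00*100*} & \texttt{0*00*0} & \texttt{0*00*111}\\
10 & $\so$ & & & \texttt{10*010*} & \texttt{1*10*1} & \texttt{1*10*000}\\
11 & $\so$ & & & \texttt{11*111*} & \texttt{100**0} & \texttt{100**100}\\
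12 & $\se$ & & & \texttt{100000}$\dagger$ & \texttt{110*0*} & \texttt{110*00*0}\\
13 & $\so$ & & & & \texttt{001*1*} & \texttt{001*10*1}\\
14 & $\so$ & & & & \texttt{00100}$\dagger$ & \texttt{00100**0}\\
15 & $\se$ & & & & & \texttt{00110*0*}\\
16 & $\so$ & & & & & \texttt{10101*1*}\\
17 & $\so$ & & & & & \texttt{1111100}$\dagger$
\end{tabular}
\end{center}

After reading any of these words, the transducer is in state $\so$ or $\se$. Hence no star appears further to the right, and exactly one symbol is deleted.

Let $t$ be the row containing $\dagger$, and let $\pi$ be the polynomial formed by the entries before it. Without the deletion, \eqref{linear} would give the row $Z=u^t(Y_0+\sigma_t)$, which has a 0 in place of $\dagger$. Deleting that entry gives $xY_t=Z+u\pi$.

From then on \eqref{linear} applies, so $u^{-T}Y_T=u^{-t}Y_t+\sigma_t+\sigma_T$. This is \eqref{pairformula} with
$$\varepsilon=u\sigma_t+u^{1-t}\pi.$$
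In the five cases, $(t,\pi)$ equals
$$(4,0),\quad(7,0),\quad(12,1),\quad(14,x^2),\quad(17,1+x+x^2+x^3+x^4).$$
Thus $\varepsilon_A=1+u^{-3}$ and $\varepsilon_B=\varepsilon_A+u^{-6}$. Finally,
\begin{align*}
\varepsilon_B+\varepsilon_C&=u^{-9}+u^{-11}=x^2u^{-11},\\
\varepsilon_D+\varepsilon_E&=u^{-16}(u+x^2u^3+1+x+x^2+x^3+x^4)=x^5u^{-16}.
\end{align*}

\subsection*{Proof of Proposition \ref{parts}}

\underline{(1) Completing a piece.}

Suppose that a piece of length $T$, containing $m\leq16$ pairs, turns $\gamma+x^{16}R$ into $\beta+x^{16-m}u^TR$ for all $R$ and all $\gamma$ in some family. Here $\beta$ is the same for all $\gamma$.

Append $16-m$ further pairs, numbered from 0, each with or without a pause before it. The pause before pair $i$ changes the coefficient of $x^i$ in the sum \eqref{initial} for the appended piece, and changes no earlier coefficient. We can therefore make that piece absorb a series $\beta+x^{16-m}u^TR_0$, for some $R_0$.

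The whole piece then absorbs every $\gamma+x^{16}R_0$ with width 16. These series belong to $\FF[x,u^{-1}]$, as we see by working backwards from the zero row using \eqref{linear} and \eqref{pairformula}. It remains to find suitable families.

\underline{(2) The erasers.}

Let $\gamma$ be the word $B$, $C$ or $E$, followed by zeros. Add $u^{-6}$, $x^2u^{-11}$ or $x^5u^{-16}$ respectively. The resulting series begins with $A$, $B$ or $D$. By Lemma \ref{pair}, a single pair has the same output on both series, and (1) applies. Of the two absorbed series, we call $\alpha$ the one whose coefficient of $x^i$ is 0.

\underline{(3) Several pairs.}

Consider consecutive pairs starting at times $0=s_0<\ldots<s_m$. We look for a reference evolution in which pair $i$ receives a row $H_i$ beginning with $A$. Put
$$W_i=u^5+u^3(1+u^3)H_i.$$
Since $\sigma_T=u^2(1+u^{-T})/(1+u^3)$ when $3\mid T$, relation \eqref{pairformula} with $\varepsilon=\varepsilon_A$ is equivalent to
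\begin{equation}\label{W}
W_i=1+xu^{s_i-s_{i+1}}W_{i+1}.
\end{equation}
We take $H_m=0$ and define the other $H_i$ by \eqref{W}.

As $u^3(1+u^3)$ is $x$ times a unit, $H_i\equiv0\bmod x^k$ if and only if $W_i\equiv u^5\bmod x^{k+1}$. By \eqref{W} this holds for $k=1$. So each $H_i$ is a power series beginning with $A$, as required.

Let $g_i=x^iu^{-s_i-6}$ and $g'=x^2u^{-11}$. Assign the word $A$ or $B$ to each pair, allowing also $C$ for pair 0. Put $\theta_i=0$, $g_i$ or $g_0+g'$ accordingly. Start from $H_0+\sum_i\theta_i+x^{16}R$. As long as the earlier pairs have seen their assigned words, Lemma \ref{pair} shows that pair $i$ receives
\begin{equation}\label{receives}
H_i+x^{-i}u^{s_i}\Big(\sum_{k\geq i}\theta_k+x^{16}R\Big).
\end{equation}
Call the assignment \emph{valid} if each row \eqref{receives} begins with its assigned word. All valid assignments give the same final row, so (1) applies to them.

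The condition for $A$ always holds. Since $u^{-6}\equiv1+x^2\bmod x^8$, the condition for $B$ holds if $H_i\equiv0\bmod x^3$ and $\theta_{i+1}=\theta_{i+2}=0$, where $\theta_k=0$ for $k>m$.

\underline{(4) The converter.}

Take $m=1$ and $s_1=33$. Then $W_0=1+xu^{-28}\equiv u^5\bmod x^4$, so the assignments $BA$ and $AB$ are both valid. By \eqref{frob}, their initial rows differ by
$$u^{-6}+xu^{-39}=u^{25}+x^{32}u^{-6}+x^{65}u^{-39}.$$

\underline{(5) The gate.}

Take $m=8$ and
$$(s_0,\ldots,s_8)=(0,\ 39,\ 75,\ 96,\ 459,\ 480,\ 1611,\ 1632,\ 6219).$$
For $i=2,4,6$ we have $s_{i+1}-s_i=21$, and $s_{i+2}-s_i$ is divisible by 8. Since $u^8\equiv1\bmod x^8$, two applications of \eqref{W} give
$$W_i\equiv1+xu^3+x^2W_{i+2}\bmod x^8.$$
Starting from $W_8\equiv u\bmod x^4$, we find that $W_6$, $W_4$ and $W_2$ are all congruent to $u+x^4$ modulo $x^6$. Hence $H_2$, $H_4$, $H_6$ and $H_8$ vanish modulo $x^3$. Furthermore,
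$$W_0\equiv1+xu+x^2u^5(u+x^4)\equiv1+x+x^4+x^7\bmod x^8.$$
As $u^3(1+u^3)\equiv x+x^3\bmod x^4$, this gives $H_0\equiv x^4\bmod x^7$.

We claim that the four initial rows
$$H_0,\qquad H_0+g_0,\qquad H_0+g_2+g_6,\qquad H_0+g_0+g'+g_4+g_8$$
come from valid assignments. By (3), only the word $C$ in the last one needs checking. Modulo $x^7$, that row is
$$x^4+(1+x^2)+(x^2+x^3+x^6)+(x^4+x^5+x^6)=1+x^3+x^5,$$
which is indeed $1001010$.

The four rows are $H_0+ag_0+b(g_2+g_6)+ab\,\omega$, where $\omega=g'+g_2+g_4+g_6+g_8$. Now
$$g'=u^{70}g_2=x^{64}u^6g_2+(1+x^2+x^4+x^6)g_2,$$
and $x^{i-2}g_2=u^{s_i-s_2}g_i$ for $i=4,6,8$. It follows that
$$\omega=x^{66}u^{-75}+(1+u^{384})g_4+(1+u^{1536})g_6+(1+u^{6144})g_8.$$
For $h$ a power of 2 we have $1+u^{3h}=x^h+x^{2h}+x^{3h}$. Thus $\omega$ is a sum of ten cells, at positions
$$66,\ 132,\ 260,\ 388,\ 518,\ 1030,\ 1542,\ 2056,\ 4104,\ 6152.$$

\subsection*{Proof of Corollary \ref{others}}

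\underline{(1) Rule 146.}

This rule differs from Rule 18 only on the neighbourhood $111$. That word does not occur in $\xi(q,Y_0)$. Nor does it occur in any $F(\xi)$: if $F(\xi)_i=1$, then a neighbour of $i$ held a 1 and has become 0. The two rules therefore agree on the orbits that we use.

\underline{(2) Rules 126 and 122.}

Rule 126 gives 0 exactly on $000$ and $111$. Let $\psi(\xi)_i=\xi_i\vee\xi_{i+1}$. When $\xi_i\xi_{i+1}$ equals $11$, $10$, $01$ or $00$, the value of $\psi(F(\xi))_i$ is respectively
$$0,\qquad1-\xi_{i+2},\qquad1-\xi_{i-1},\qquad\xi_{i-1}\vee\xi_{i+2}.$$
Rule 126 applied to $\psi(\xi)$ gives the same four values. Rule 122 differs from Rule 126 only on $010$, which never occurs in $\psi(\xi)$. Our output bit is the second site of a block $00$ or $01$, so it is also the value of the image under $\psi$ at the first site of that block.

\underline{(3) Rule 22.}

This rule gives 1 when the neighbourhood contains exactly one 1. Place $\xi_i$ at site $2i$ and zeros at the odd sites. After one step, the even sites are unchanged and site $2i+1$ holds $\xi_i+\xi_{i+1}\bmod2$. After a second step, the odd sites are 0 again, and site $2i$ holds 1 exactly when $\xi_{i-1}\xi_i\xi_{i+1}$ is $100$, $001$ or $111$. This is Rule 146.

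All these codings are computable in logarithmic space, and they preserve eventual periodicity and finite modifications. For the complemented rules, exchange 0 and 1 in the configuration and negate the output of the delay machine.

\end{document}
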